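\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hc}{\text{H.c.}}

\begin{document}

\title{Complete control of many-atom states in a rotating ring lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $M\ge2$ interacting bosons in a Hubbard ring of $N\ge3$ sites, with the rotation speed as the only control. We prove that one state can be converted exactly into another if and only if the two have the same distribution of total lattice momentum. Arbitrarily small speeds and accelerations suffice, and all momentum sectors can be steered simultaneously and independently. In particular, any number of atoms can be brought to the same site, although for $M\ge3$ no stationary state has this property. We also construct protocols, using fast modulation, whose duration is polynomial in the system size. Starting from the Mott state with one atom per site, they prepare the $N$-site NOON state or execute any given quantum circuit.
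\end{abstract}

\maketitle

\section{Introduction}

Ring lattices can be painted with light and set in rotation~\cite{HEN09}, and are a standard setting for the theory of atomic currents~\cite{AMI22}. Javanainen, Odong, and Sanders~\cite{JOS12} showed that the rotation speed controls the states of one and two atoms in such a ring. Most notably, an adiabatic change of the speed shrinks a lattice dimer until both atoms share a site. For more atoms there are schemes aimed at particular targets, among them superpositions of flows~\cite{HAL06,HAU21} and NOON states~\cite{COM20,DEN26}. Controllability has been established for two wells~\cite{GIO03}, and has been examined numerically for small dipolar rings whose controls break the translation symmetry~\cite{BRI25}. To our knowledge, the set of states accessible by rotation alone has not been determined.

A second line of work concerns global control in general. Universality is known for open Hubbard chains with several superlattice controls~\cite{HU25}. There are constructive schemes for fermions with several tunable lattice parameters~\cite{CAL26}, for specially designed Ising systems~\cite{WER26}, and for shaken lattices with single-site addressing~\cite{SCH11}. Vollbrecht and Cirac~\cite{VOL06} compute in a translation invariant chain by means of pointers and a repertoire of engineered interactions. There are obstructions as well. Global controls may have hidden symmetries~\cite{GAR26}, and for spins and fermions on a ring, nearest-neighbor terms do not generate all translation invariant evolutions~\cite{KRA07,ZIM14}. Lastres, Pollmann, and Moudgalya~\cite{LAS24} point out that most relative phases between momentum sectors must be inaccessible, and report simulations suggesting that in their example nothing else is missing.

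Here we solve the control problem for the homogeneous Bose-Hubbard ring with fixed tunneling and interaction, driven by one real function of time. Section~\ref{MODEL} introduces the model and shows that the dimer mechanism of Ref.~\cite{JOS12} fails for three or more atoms. In Sec.~\ref{REACH} we find the dynamical Lie algebra for all numbers of atoms and sites, and show that conservation of lattice momentum is the only restriction on the reachable states. Section~\ref{CLUSTER} gives explicit protocols of polynomial duration that gather a Mott insulator onto a single site or use it as a quantum computer. Section~\ref{END} comments on the limits of these results.

\section{Hubbard model}\label{MODEL}

Take $M\ge2$ identical bosons on $N\ge3$ sites, labeled modulo $N$. If the lattice has the spacing $a$ and moves along the ring at the velocity $v$, an atom of mass $m$ acquires the phase $\phi=mva/\hbar$ when it tunnels. With $\hbar=1$ from now on, the Hamiltonian is~\cite{JOS12}
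\begin{gather}
H(\phi)=-\frac J2\left(e^{i\phi}T+e^{-i\phi}T^\dagger\right)+UV,\label{HAM}\\
T=\sum_j b^\dagger_{j+1}b_j,\qquad V=\frac12\sum_j n_j(n_j-1),\nonumber
\end{gather}
where $n_j=b_j^\dagger b_j$. The real constants $J$ and $U$ are nonzero and otherwise arbitrary. Only $\phi$ depends on time. All of our results refer to this one-band model.

The translation $S$ by one site commutes with $T$ and $V$. The $M$-atom space $\mathcal H$ therefore splits into sectors $\mathcal H_P$, of dimension $d_P$, on which $S=e^{-iP}$. The total lattice momentum $P$ is a multiple of $2\pi/N$ and is defined modulo $2\pi$. In terms of the operators $B_q^\dagger=N^{-1/2}\sum_je^{iqj}b_j^\dagger$ we have $T=\sum_qe^{-iq}B_q^\dagger B_q$, so that the operator norm of $T$ is $M$.

We sort the hops by the change they make in the integer $V$:
\begin{equation}
T=\sum_{k=1-M}^{M-1}T_k,\qquad [V,T_k]=kT_k.\label{TK}
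\end{equation}
Each $T_k$ is an average over $s$ of $e^{-iks}e^{isV}Te^{-isV}$, whence $\|T_k\|\le M$. On two neighboring sites with the occupations $(n,n')$, the action is
\begin{equation}
\begin{aligned}
T_k&:\ (n,n')\to(n-1,n'+1)&&\text{if } n'-n+1=k,\\
T_k^\dagger&:\ (n,n')\to(n+1,n'-1)&&\text{if } n'-n-1=k,
\end{aligned}\label{RULE}
\end{equation}
with the amplitudes $\sqrt{n(n'+1)}$ and $\sqrt{(n+1)n'}$, respectively.

Let $\ket{M_j}$ be the state with all atoms at the site $j$. Let $\mathcal C$ be the span of these $N$ states, $\Pi$ the projector onto $\mathcal C$, and $Q=1-\Pi$. By Eq.~\eqref{RULE}, the extreme values of $k$ occur only for the hops $(M,0)\to(M-1,1)$ and $(1,M-1)\to(0,M)$. Hence
\begin{equation}
\begin{gathered}
T_{1-M}=T\Pi,\qquad T_{M-1}=\Pi T,\\
\tilde T\equiv QTQ=T-T_{1-M}-T_{M-1}.
\end{gathered}\label{EXT}
\end{equation}
Every sector contains the unit vectors
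\begin{equation}
c_P=\sum_j\frac{e^{iPj}}{\sqrt N}\ket{M_j},\quad
r_P=\frac{Tc_P}{\sqrt M},\quad l_P=\frac{T^\dagger c_P}{\sqrt M}.
\end{equation}
In $r_P$ and $l_P$ one atom sits immediately to the right or to the left of all the others. Both are orthogonal to $c_P$, so that $d_P\ge2$. The vector $c_0$ is the $N$-site NOON state.

The leakage out of $\mathcal C$ is given by
\begin{equation}
QH(\phi)c_P=-\tfrac12J\sqrt M\left(e^{i\phi}r_P+e^{-i\phi}l_P\right).
\end{equation}
For $M=2$ we have $l_P=e^{iP}r_P$, and the two terms cancel when $\cos(P/2-\phi)=0$. This is the single-site dimer of Ref.~\cite{JOS12}. For $M\ge3$ the vectors $r_P$ and $l_P$ are orthogonal, and $\|QH(\phi)\psi\|=|J|\sqrt{M/2}$ for every unit vector $\psi\in\mathcal C$. Three or more atoms thus have no stationary state in $\mathcal C$ at any rotation speed.

\section{Reachable states}\label{REACH}

We begin by excluding dark states. Suppose that a subspace $\mathcal I\subseteq\mathcal H$ contains $\mathcal C$ and is invariant under $T$, $T^\dagger$, and $V$. We will show that $\mathcal I=\mathcal H$.

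Write the states as homogeneous polynomials of degree $M$ in the variables $x_j=b_j^\dagger$, so that $T=\sum_jx_{j+1}\partial_j$ and $T^\dagger=\sum_jx_{j-1}\partial_j$. Call a homogeneous polynomial $f$ of degree at most $M$ \emph{good} if $fg\in\mathcal I$ for every monomial $g$ of degree $M-\deg f$. If $f$ is good, so is $Tf$, because $(Tf)g=T(fg)-f\,Tg$. The same holds for $T^\dagger f$.

All $x_j^M$ are good by assumption. Let $1\le p\le M-1$, and suppose that all $x_j^{p+1}$ are good. Applying $T$ and $T^\dagger$ shows that all $x_j^px_{j\pm1}$ are good. We now prove by induction on $i$ that $x_j^px_{j+i}$ is good for all $j$ and all $0\le i\le N-1$. Assume this up to some $i$ with $1\le i\le N-2$, and set $j=0$ to simplify the notation. The polynomial
\begin{equation}
T(x_0^px_i)=p\,x_0^{p-1}x_1x_i+x_0^px_{i+1}\label{STEP}
\end{equation}
is good, and we have to isolate its second term. If $p=1$, the first term is good by the induction hypothesis. If $p=2$ and $i=1$, the first term is $2x_1^2x_0$, which we already know to be good.

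In the remaining cases take a monomial $g$ of degree $M-p-1$. If $g$ contains one of $x_0,\dots,x_i$, then $x_0^px_{i+1}g$ is a multiple of a good monomial and lies in $\mathcal I$. If it does not, multiply Eq.~\eqref{STEP} by $g$. The result lies in $\mathcal I$ and is a sum of two eigenvectors of $V$. Their eigenvalues differ by
\begin{equation}
p-1+g_{i+1}-\delta_{i,1}>0,
\end{equation}
where $g_{i+1}$ is the exponent of $x_{i+1}$ in $g$. Since $\mathcal I$ is invariant under $V$, it contains the two terms separately. This completes the induction on $i$.

Every monomial of degree $M$ that is divisible by $x_j^p$ is divisible by some $x_j^px_{j+i}$, so that $x_j^p$ is good. Descending to $p=1$ gives $\mathcal I=\mathcal H$.

Absence of dark states does not by itself imply controllability, and we turn next to the complex Lie algebra $\mathfrak g$ generated by $T$, $T^\dagger$, and $V$. It is closed under Hermitian conjugation. By Eq.~\eqref{TK}, each $T_k$ is a linear combination of $T$, $[V,T]$, $[V,[V,T]],\dots$, so that all $T_k$ and $\tilde T$ belong to $\mathfrak g$. For a vector $y\in Q\mathcal H$ with the components $y_P\in\mathcal H_P$, define
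\begin{equation}
E(y)=\sum_P\ket{y_P}\bra{c_P},
\end{equation}
and let $\mathcal Y$ be the space of those $y$ for which $E(y)\in\mathfrak g$. It contains $r=\sum_Pr_P$ and $l=\sum_Pl_P$, since Eq.~\eqref{EXT} gives $T_{1-M}=\sqrt M\,E(r)$ and $T_{M-1}^\dagger=\sqrt M\,E(l)$. The relations
\begin{gather*}
[\tilde T,E(y)]=E(\tilde Ty),\qquad[\tilde T^\dagger,E(y)]=E(\tilde T^\dagger y),\\
[V,E(y)]=E(Vy)-\tfrac12M(M-1)E(y)
\end{gather*}
show that $\mathcal Y$ is invariant under $\tilde T$, $\tilde T^\dagger$, and $V$.

To separate the momentum sectors we use the identity
\begin{equation}
\begin{gathered}
\big[[E(u)^\dagger,E(v)],E(y)\big]=-E(y'),\\
y'_P=\ip{u_P}{v_P}\,y_P+\ip{u_P}{y_P}\,v_P,
\end{gathered}\label{TRIPLE}
\end{equation}
by which $u,v,y\in\mathcal Y$ implies $y'\in\mathcal Y$. Let $\mathcal F$ be the space of functions $\alpha(P)$ such that $\alpha l\equiv\sum_P\alpha(P)l_P$ lies in $\mathcal Y$. It contains the constants. The choice $u=l$, $v=\alpha l$, $y=\beta l$ shows that $\mathcal F$ is closed under multiplication. The choice $u=v=l$ shows that it contains the function $\ip{l_P}{y_P}$ for every $y\in\mathcal Y$. For $y=\tilde T^{M-2}r$ this function is
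\begin{equation}
\ip{l_P}{y_P}=\frac1M\sum_{j=0}^{N-1}e^{-iPj}\bra{M_j}T\,\tilde T^{M-2}\,T\ket{M_0}.
\end{equation}
The operator on the right makes $M$ hops in the positive direction. Moving all atoms to the site $j$ takes at least $Mj$ such hops, so only $j=0$ and $j=1$ can contribute. For $j=1$ every atom hops once, no intermediate state lies in $\mathcal C$, and the amplitudes multiply to $M!$. Therefore
\begin{equation}
\ip{l_P}{y_P}=(M-1)!\,e^{-iP}+\text{const}.
\end{equation}
Thus $\mathcal F$ contains $e^{-iP}$ and its powers, which span all functions of $P$. Each $l_P$ is consequently in $\mathcal Y$. So is each $r_P$, by the same argument with $l$ and $r$ interchanged and $\tilde T$ replaced by $\tilde T^\dagger$.

Now put $\mathcal Y_0=\bigoplus_P(\mathcal Y\cap\mathcal H_P)$. This space contains all $r_P$ and $l_P$, and is invariant under $\tilde T$, $\tilde T^\dagger$, and $V$. Since $T=\tilde T+T\Pi+\Pi T$, the space $\mathcal C\oplus\mathcal Y_0$ is invariant under $T$, $T^\dagger$, and $V$. It must therefore be all of $\mathcal H$. Hence $\mathfrak g$ contains $\ket y\bra{c_P}$ for every $P$ and every $y\in\mathcal H_P$ orthogonal to $c_P$. These operators, their adjoints, and their commutators span all traceless operators on $\mathcal H_P$.

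The dynamical Lie algebra $\mathfrak L$ is the real algebra generated by $iV$, $i(T+T^\dagger)$, and $T-T^\dagger$. It consists of the anti-Hermitian elements of $\mathfrak g$. We have found
\begin{equation}
\mathfrak L=\mathfrak z\oplus\bigoplus_P\mathfrak{su}(d_P),\label{DLA}
\end{equation}
where the elements of $\mathfrak z$ act as a multiple of the identity in each sector.

Commutators are traceless in every sector, so that $\mathfrak z$ is determined by the sector traces of the three generators. Clearly $\Tr_PV>0$. For $T$ we sum over the occupations of the momentum modes and obtain the generating function
\begin{equation}
\sum_{M\ge0}\zeta^M\Tr(S^sT)=\frac{\sum_{\ell\ge1}\zeta^\ell\sum_qe^{-iq(1+\ell s)}}{\prod_q(1-\zeta e^{-isq})}.
\end{equation}
Only terms with $\ell s\equiv-1\pmod N$ survive. Then $s$ is coprime to $N$, and the denominator equals $1-\zeta^N$. It follows that $\Tr(S^sT)$ equals $N\lceil M/N\rceil$ if $Ms\equiv-1\pmod N$, and vanishes otherwise.

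Since $\Tr_PT=N^{-1}\sum_se^{iPs}\Tr(S^sT)$, all sector traces of $T$ vanish when $M$ and $N$ have a common factor. When they are coprime, $\Tr_PT=\lceil M/N\rceil e^{-i\bar MP}$, where $\bar MM\equiv1\pmod N$. In that case no Fock state is fixed by a nontrivial translation, so that $d_P$ and $\Tr_PV$ do not depend on $P$. As the functions $1$, $\cos\bar MP$, and $\sin\bar MP$ are linearly independent,
\begin{equation}
\dim\mathfrak z=\begin{cases}3,&\gcd(M,N)=1,\\1,&\gcd(M,N)>1.\end{cases}
\end{equation}
Of all translation invariant generators, only $N-3$ or $N-1$ sector phases are missing. This is the pattern suggested for a different example in Ref.~\cite{LAS24}.

It remains to pass from the algebra to actual motions of the lattice. Fix any $\phi_0>0$ and $\gamma>0$. By a \emph{gentle cycle} we mean a continuous, piecewise linear $\phi(t)$ that begins and ends at zero and satisfies $|\phi|<\phi_0$ and $|\dot\phi|\le\gamma$. We use the accessibility theorem of control theory~\cite{KRE74}: if a family of smooth vector fields and their iterated brackets span the tangent space at every point of a manifold, then the points reached from a given point by following these fields forward, with finitely many switches and within a given positive time, form a set with nonempty interior.

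Let $K=\prod_P\mathrm{SU}(d_P)$, and let $G=e^{\mathfrak z}K$ be the connected Lie group with the algebra $\mathfrak L$. On the manifold $G\times(-\phi_0,\phi_0)$ consider the two fields
\begin{equation}
\dot{\mathcal U}=-iH(\phi)\,\mathcal U,\qquad\dot\phi=\pm\gamma.
\end{equation}
Their difference is proportional to $\partial_\phi$. Brackets of $\partial_\phi$ with their sum replace $H$ by its derivatives $H'$ and $H''$. At every $\phi$, the operators $iH$, $iH'$, and $iH''$ span the three generators of $\mathfrak L$, and further brackets produce their commutators. The hypothesis of the theorem is therefore satisfied.

Starting from $(1,0)$ we can thus reach an open subset of $G$ with one common final value of $\phi$. Append a fixed ramp back to $\phi=0$. We find that gentle cycles of bounded duration realize an open subset of $G$. This subset contains a set $Z\mathcal U_0\mathcal B$, where $Z\in e^{\mathfrak z}$, $\mathcal U_0\in K$, and $\mathcal B$ is an open operator-norm ball about the identity in $K$. The ball is invariant under conjugation, so that $n$ successive cycles realize all of $Z^n\mathcal U_0^n\mathcal B^n$. Since $K$ is compact and connected, $\mathcal B^n=K$ for some $n$. The whole coset $Z^nK$ is then realized, and we have our main result.

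\emph{Let $M\ge2$, $N\ge3$, $JU\ne0$, and $\phi_0,\gamma>0$. There are a time $t_*$ and phases $\theta_P$ such that, for every choice of $W_P\in\mathrm{SU}(d_P)$, some gentle cycle of duration at most $t_*$ has exactly the propagator $\bigoplus_Pe^{i\theta_P}W_P$. A state $\psi$ can be converted into a state $\psi'$ if and only if}
\begin{equation}
\|\psi_P\|=\|\psi'_P\|\quad\text{for all }P.\label{CRIT}
\end{equation}
The condition is necessary because $P$ is conserved. It is sufficient because $\mathrm{SU}(d_P)$ acts transitively on spheres when $d_P\ge2$.

Every state can therefore be converted into $\sum_P\|\psi_P\|\,c_P$, in which all atoms are found at the same site with certainty. A Fock state without translation symmetry has $\|\psi_P\|^2=1/N$ for all $P$. It can be converted into $\ket{M_j}$ for any prescribed $j$, even though the control does not distinguish between the sites. Finally, the condensate $(B_0^\dagger)^M\ket0$ can be converted into the flowing condensate $(B_q^\dagger)^M\ket0$ precisely when $Mq\equiv0\pmod{2\pi}$. At integer filling all such flows and all their superpositions are accessible, whereas a single atom cannot be wound up at all~\cite{JOS12}.

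\section{Lattice cluster}\label{CLUSTER}

The preceding argument gives no estimate of $t_*$, and $d_P$ grows exponentially at fixed filling. We now drop the restriction to gentle cycles and construct explicit protocols. Regarding $J$ and $U$ as fixed, we call an operation \emph{efficient} if it can be realized within an error $\epsilon$ in norm by a piecewise constant $\phi(t)$ whose duration and number of steps are polynomial in $M$, $N$, and $1/\epsilon$. The errors of successive operations at most add.

Our estimates rest on a known averaging bound~\cite{BUR22}. Let $H_1(t)$ and $H_2(t)$ have norms at most $\kappa$ for $0\le t\le t_1$, and let $F(t)=\int_0^t(H_1-H_2)\,dt'$ have norm at most $\Delta$ there. The propagators satisfy $\mathcal U_2^\dagger\mathcal U_1-1=-i\int\mathcal U_2^\dagger\dot F\,\mathcal U_1\,dt$, and an integration by parts gives
\begin{equation}
\|\mathcal U_1(t_1)-\mathcal U_2(t_1)\|\le\Delta(1+2\kappa t_1).\label{AVG}
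\end{equation}

First, as in a shaken lattice~\cite{ECK05}, we may replace $e^{i\phi}$ in Eq.~\eqref{HAM} by any complex $z(t)$ with $|z|\le1$ and $|\dot z|\le M|U|$. Divide the time into intervals of length $\delta$. On the two halves of each interval use $\phi=\arg z\pm\arccos|z|$, with $z$ evaluated at the start of the interval. Then Eq.~\eqref{AVG} applies with
\[
\Delta=|J|M\delta\,(2+M|U|t_1),\qquad\kappa=|J|M+|U|M^2.
\]
A step $\delta$ that is inverse polynomial in $M$, $t_1$, and $1/\epsilon$ therefore suffices. The choice $z=0$ gives any $e^{isV}$ in a time below $2\pi/|U|$, since $V$ has an integer spectrum.

Second, individual $T_k$ can be selected by resonance, as in occupation-dependent assisted tunneling~\cite{MA11}. Suppose we want the propagator of
\begin{equation}
X(s)=\sum_\alpha\mu_\alpha e^{-i\nu_\alpha s}T_{k_\alpha}+\hc,\qquad0\le s\le1,\label{X}
\end{equation}
where $\sum_\alpha|\mu_\alpha|\le\Lambda$ and $|\nu_\alpha|\le\Lambda$ for some $\Lambda\ge1$. Let $t_1$ be a multiple of $2\pi/|U|$ that exceeds both $2\Lambda/|J|$ and $2\Lambda/|U|$, and take
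\begin{equation}
z(t)=-\frac2{Jt_1}\sum_\alpha\mu_\alpha e^{-i(k_\alpha U+\nu_\alpha/t_1)t}.
\end{equation}
This function obeys the bounds on $z$ and $\dot z$. Pass to the interaction picture with respect to $UV$, which coincides with the original picture at $t_1$. Each $T_k$ acquires the factor $e^{ikUt}$, and the terms with $k=k_\alpha$ add up to $X(t/t_1)/t_1$. For each $\alpha$ there are fewer than $2M$ other terms, all with frequencies of magnitude at least $|U|/2$. In Eq.~\eqref{AVG} we may thus take $\Delta=16M^2\Lambda/(|U|t_1)$ and $\kappa=2M\Lambda/t_1$. The error is at most
\begin{equation}
\frac{80M^3\Lambda^2}{|U|t_1},\label{RWA}
\end{equation}
so that the propagator of $X(s)$ is efficient whenever $\Lambda$ is polynomial.

We now use a multiply occupied site, a cluster, as a pointer in the spirit of Ref.~\cite{VOL06}. For $h\ge3$, let $\mathcal K_h$ be spanned by the Fock states with $h$ atoms at the site $0$ and at most one atom at every other site, and let $\Pi_h$ be its projector. We describe the sites $1,\dots,N-1$ by Jordan-Wigner fermions $a_j$, with the string starting at the site $1$. The occupation of the site $0$ is fixed by the total atom number, so that $a_j$ moves an atom from the site $j$ into the cluster.

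Let $3\le h\le M-1$, and consider the space $\mathcal K_3\oplus\dots\oplus\mathcal K_{h+1}$. By Eq.~\eqref{RULE}, the only hop that $T_0$ makes in this space is $(1,0)\to(0,1)$, and the only hop that $T_{-h}$ makes is $(h+1,0)\to(h,1)$. The adjoints make only the reverse hops. The space is therefore invariant under these four operators, and on it
\begin{equation}
T_0=\sum_{j=1}^{N-2}a_{j+1}^\dagger a_j,\qquad T_{-h}^\dagger=\sqrt{h+1}\,a_1\Pi_h.
\end{equation}
The cluster has cut the ring into an open chain, and exchanges atoms with one of its ends.

Such a chain can be addressed from its end through its normal modes~\cite{KAY10}. The Hamiltonian $H_0=\lambda(T_0+T_0^\dagger)$, with $\lambda>0$, has the modes $\tilde a_p=\sum_ju_{pj}a_j$ for $p=1,\dots,N-1$, where
\begin{equation}
u_{pj}=\sqrt{\frac2N}\sin\frac{\pi pj}N,\qquad\omega_p=2\lambda\cos\frac{\pi p}N.
\end{equation}
We have $|u_{pj}/u_{p1}|\le j<N$ and
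\[
\omega_p-\omega_{p+1}=4\lambda\sin\frac{\pi(2p+1)}{2N}\sin\frac\pi{2N}\ge\frac{12\lambda}{N^2}.
\]
Given a site $j$ and a complex $w$ with $|w|\le\pi$, apply
\begin{equation}
\begin{gathered}
X(s)=H_0+\left[\frac{\eta(s)}{\sqrt{h+1}}\,T_{-h}^\dagger+\hc\right],\\
\eta(s)=w\sum_p\frac{u_{pj}}{u_{p1}}\,e^{i\omega_ps},
\end{gathered}
\end{equation}
and afterwards $X=-H_0$. The product is the propagator in the interaction picture with respect to $H_0$. It is generated by
\[
w\sum_{p,p'}\frac{u_{pj}}{u_{p1}}\,u_{p'1}\,e^{i(\omega_p-\omega_{p'})s}\,\tilde a_{p'}\Pi_h+\hc
\]
The terms with $p=p'$ add up to $wa_j\Pi_h+\hc$ To bound the others, recall that the norm of $\sum_p\beta_p\tilde a_p$ is $(\sum_p|\beta_p|^2)^{1/2}$. Equation~\eqref{AVG} then applies with $\Delta=\pi N^4/(3\lambda)$ and $\kappa=2\pi N^2$, and gives an error of at most $14N^6/\lambda$. We choose $\lambda$ of order $N^6/\epsilon$ and use Eq.~\eqref{RWA} with $\Lambda=2\lambda$. The site-selective pulse
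\begin{equation}
R_{j,h}(w)=\exp\!\big[-i(w\,a_j\Pi_h+\hc)\big]
\end{equation}
is thus efficient on $\mathcal K_3\oplus\dots\oplus\mathcal K_{h+1}$, with the duration
\begin{equation}
O\!\left(\frac{M^3N^{12}}{\epsilon^3|U|}+\frac{N^6}{\epsilon|J|}\right).\label{TIME}
\end{equation}
The translates of this space are mutually orthogonal, and the drive commutes with $S$. The same error bound therefore holds when the cluster is in a superposition of positions, with $j$ counted from the cluster.

Acting on a Fock state in $\mathcal K_h$ in which the site $j$ is occupied, $R_{j,h}(\pi/2)$ moves that atom into the cluster. Any Fock state in $\mathcal K_h$ is thus gathered onto one site by $M-h$ pulses.

We still need a cluster to start from. Let $M=N\ge5$, and begin with the Mott state $\Omega=\ket{1,\dots,1}$. The difficulty is to create exactly one cluster with a drive that acts everywhere. Consider the states obtained from $\Omega$ by replacing $(1,1)$ with a \emph{dipole} $(0,2)$ on some disjoint bonds, as in a tilted Mott insulator~\cite{SAC02}. By Eq.~\eqref{RULE} their span is invariant under $T_1$ and $T_1^\dagger$. On this span $V$ counts the dipoles, and $T_1=\sqrt2\sum_js_j^\dagger$, where $s_j^\dagger=\ket{0,2}\bra{1,1}$ acts on the sites $j$ and $j+1$.

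Operators on disjoint bonds commute, and $s_js_{j\pm1}^\dagger=0$. Hence, on the dipole states,
\begin{equation}
\begin{split}
D&\equiv\tfrac12[T_1,T_1^\dagger]+N-6V\\
&=\sum_j(s_{j+1}^\dagger s_j+\hc)+\mathcal N-5V,
\end{split}
\end{equation}
where $\mathcal N$ counts the bonds that are not in the configuration $(1,1)$. The operator $D$ conserves the number of dipoles. We have $\mathcal N\le3V$, with equality for zero dipoles or one. Thus $D$ annihilates both $\Omega$ and the one-dipole state $\Omega_1=N^{-1/2}\sum_js_j^\dagger\Omega$.

For two dipoles, the hopping term is a principal submatrix of the hopping matrix of two hard-core bosons on the ring. The latter has the positive eigenvector $\sin(\pi\ell/N)$, where $\ell$ is the separation, so that its largest eigenvalue is $4\cos(\pi/N)$. On the two-dipole states we obtain
\begin{equation}
D\le4\cos(\pi/N)-4\le-8/N^2.
\end{equation}
This shift blocks the creation of a second dipole anywhere on the ring, much as in a collective Rydberg blockade~\cite{LUK01}.

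To use the blockade, set
\begin{equation}
Y=\lambda D+w(T_1+T_1^\dagger),\qquad w=\frac\pi{2\sqrt{2N}}<\frac12.
\end{equation}
Let $\xi$ be the two-dipole vector that solves $\lambda D\xi=T_1\Omega_1$. Its norm is at most $N^3/(8\lambda)$. Take the trial solution
\[
\psi(s)=\cos\frac{\pi s}2\;\Omega-i\sin\frac{\pi s}2\;(\Omega_1-w\xi).
\]
Using $T_1\Omega=\sqrt{2N}\,\Omega_1$ and $T_1^\dagger\Omega_1=\sqrt{2N}\,\Omega$, we find
\[
i\frac{d\psi}{ds}-Y\psi=-\frac{\pi w}2\cos\frac{\pi s}2\,\xi-iw^2\sin\frac{\pi s}2\,(T_1+T_1^\dagger)\xi.
\]
Integrating the norm of this residual over $0\le s\le1$ gives
\begin{equation}
\|e^{-iY}\Omega+i\Omega_1\|\le\Big(w+\frac{\pi w}2+2Nw^2\Big)\|\xi\|\le\frac{N^3}{2\lambda}.
\end{equation}

With $\lambda=N^3/\epsilon$, the operator $e^{-iY}$ is efficient up to a global phase. To see this, split it into $L$ Trotter steps, at the cost of an error $O(\lambda^2N^4/L)$. The factors generated by $V$ and by $T_1+T_1^\dagger$ are already available. For the commutator put $A=i(T_1+T_1^\dagger)$, $B=T_1-T_1^\dagger$, and $\sigma^2=\lambda/(4L)$. Then
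\[
e^{\sigma A}e^{\sigma B}e^{-\sigma A}e^{-\sigma B}=e^{-i\lambda[T_1,T_1^\dagger]/2L}+O(\sigma^3N^3),
\]
and each factor on the left is of the type~\eqref{X}. These errors add up to $O(\lambda^{3/2}N^3/\sqrt L)$. A polynomial $L$ therefore suffices, with each factor realized to an accuracy of order $\epsilon/L$.

Next apply $X=\pi(T_{-2}+T_{-2}^\dagger)/(2\sqrt3)$. By Eq.~\eqref{RULE}, a one-dipole state forms a closed two-level system with the state in which $(0,2,1)$ is replaced by $(0,3,0)$, and this pulse transfers it completely. We now have the uniform superposition of the translates of one Fock state in $\mathcal K_3$, namely, the one with single atoms at the sites $2,\dots,N-2$. The pulses $R_{j,j+1}(\pi/2)$ for $j=2,\dots,N-2$ absorb these atoms. The phase acquired is the same for all translates, so that the final state is $c_0$ up to a global phase.

The cluster may instead be used as a data bus. Let $N=2n+3$, and absorb only the atoms at the sites $3,5,\dots,2n+1$, so that $h=n+3$. Each pair of sites $(2,3),\dots,(2n,2n+1)$ now holds one atom and encodes a qubit. Introduce an auxiliary fermion $d$ that is empty on $\mathcal K_h$ and occupied on $\mathcal K_{h+1}$. On these two spaces $a_j\Pi_h$ becomes $d^\dagger a_j$, and $R_{j,h}(-\pi/2)\,d^\dagger R_{j,h}(\pi/2)=ia_j^\dagger$. Therefore, on $\mathcal K_h$,
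\begin{multline}
R_{j,h}(-\tfrac\pi2)\,R_{j+1,h}(w)\,R_{j,h}(\tfrac\pi2)\\
=\exp\!\big[-i(iw\,a_j^\dagger a_{j+1}+\hc)\big].
\end{multline}
The Jordan-Wigner strings cancel for adjacent sites. For even $j$ this is an arbitrary rotation of one qubit about an equatorial axis, and three such rotations give any one-qubit gate.

A two-qubit gate follows from the sequence of Cirac and Zoller~\cite{CIR95}, with the cluster in place of the phonon mode. For $j'\ne j$ we have, on $\mathcal K_h$,
\begin{equation}
R_{j,h}(-\tfrac\pi2)\,R_{j',h+1}(\pi)\,R_{j,h}(\tfrac\pi2)=(-1)^{n_jn_{j'}}.
\end{equation}
Indeed, if $n_j=0$, none of the pulses acts. If $n_j=1$, the first pulse takes the state to $\mathcal K_{h+1}$, the second multiplies it by $(-1)^{n_{j'}}$, and the third undoes the first. These gates form a universal set. A final measurement of the site occupations locates the cluster and reads the qubits relative to it. This establishes our second result.

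\emph{Start from the Mott state with $M=N\ge5$, and let $JU\neq0$. Variation of the rotation speed alone prepares the NOON state $c_0$, up to a phase and within an error $\epsilon$, in a time polynomial in $N$ and $1/\epsilon$. For $N=2n+3$, it executes any circuit of $\Gamma$ one- and two-qubit gates on $n$ qubits within an error $\epsilon$, in a time polynomial in $n$, $\Gamma$, and $1/\epsilon$. In both cases the number of steps in $\phi(t)$ is polynomial as well.}

\section{Concluding remarks}\label{END}

The control of a lattice dimer by rotation extends to complete control of any number of interacting bosons, limited only by Eq.~\eqref{CRIT}. Both of our results exploit the fact that a hop into or out of a highly occupied site has a resonance frequency of its own. A spatially uniform drive can therefore act locally.

The two results have different limitations. Gentle cycles are exact and use arbitrarily small accelerations, which is favorable for the one-band approximation, but we have no quantitative bound on their duration. The protocols of Sec.~\ref{CLUSTER} have polynomial duration, but they require fast modulation, and the exponents in Eq.~\eqref{TIME} are large and have not been optimized. They establish the scaling within the Hubbard model and are not laboratory prescriptions; higher bands and three-body loss would limit the size of a real cluster. For small rings, our criterion guarantees that a numerical search for a rotation protocol has an exact solution, given enough time, whenever momentum conservation allows one.

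\end{document}
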